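\documentclass[12pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Smin}{S_{\min}}
\newcommand{\Cap}{\operatorname{Cap}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf Classical capacity of the $SU(d)$-invariant depolarizing channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{.8\textwidth}
\footnotesize\noindent
The $SU(d)$-invariant depolarizing channel applies a common Brownian rotation to $n$ bosons in $d$ modes. For $n=1$ it is the usual depolarizing channel, whose classical capacity was found by King, and for $d=2$ it is the isotropic depolarization of a spin $n/2$. We determine its classical capacity for all $n$, all $d$ and all noise strengths. The minimum output entropy and the Holevo information are additive with every finite-dimensional partner channel, products of coherent states achieve the capacity, and the strong converse holds. The proof uses a dual death process to write the channel as a mixture of maps that discard particles and then clone the survivors. A new entropy inequality for sums of block Schur products shows that every such mixture is additive. The same result gives the capacity of the noisy Landau--Streater channels of any spin up to an explicit noise level above $1/2$, and a single-letter formula for multimode optical channels with thermal noise, fading and no phase reference.
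\end{minipage}
\end{center}

\section{Introduction}

The $SU(d)$-invariant depolarizing channel describes $n\ge1$ bosons in $d\ge2$ modes, when the modes are rotated by a Brownian motion on $SU(d)$ run for a time $t$. It acts on the states of the symmetric subspace $\cH_n\subset(\C^d)^{\otimes n}$, of dimension $D_n=\binom{n+d-1}{n}$, and is given by
\begin{equation}\label{gen}
\Phi_t=e^{tL_n},\qquad
L_n(\rho)=-\frac14\sum_{\alpha,\beta=1}^d\big[E_{\alpha\beta},[E_{\beta\alpha},\rho]\big],\qquad
E_{\alpha\beta}=a_\alpha^*a_\beta,
\end{equation}
where $a_1,\dots,a_d$ are the annihilation operators of the modes. When $n=1$ this is the usual depolarizing channel $\rho\mapsto e^{-dt/2}\rho+(1-e^{-dt/2})I/d$. When $d=2$ the space $\cH_n$ carries a spin $j=n/2$, with components $J_1,J_2,J_3$, and
\begin{equation}\label{spin}
L_n(\rho)=\sum_{i=1}^3J_i\rho J_i-j(j+1)\rho .
\end{equation}
The latter is the standard model for the depolarization of an $n$-photon state of light \cite{RL13} and of a spin in an isotropic fluctuating field \cite{DM22}. For general $d$ see \cite{Gea25}, Appendix D.

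The classical capacity of a quantum channel $\Phi$ is
\begin{equation}\label{HSW}
\Cap(\Phi)=\lim_{\ell\to\infty}\frac1\ell\,\chi(\Phi^{\otimes\ell}),
\end{equation}
where $\chi$ is the Holevo information \cite{H98,SW97}. Since $\chi$ is not additive in general \cite{Ha09}, evaluating \eqref{HSW} requires control of inputs entangled across many uses. This has been achieved for entanglement-breaking channels \cite{S02}, Hadamard channels \cite{KMNR07}, the depolarizing channel \cite{K03} and phase-insensitive Gaussian channels \cite{GHG15}, among others. Recent additions are the generalized amplitude damping channels \cite{O26}, all qubit channels and all channels covariant under every diagonal unitary \cite{W26}, channels with a qubit input \cite{Q26}, and channels whose noise is below a threshold depending on the dimension \cite{L26}.

For \eqref{gen} these results settle the case $n=1$, by King's theorem \cite{K03}. For fixed $n\ge2$ they settle sufficiently small $t$, by \cite{L26}, and sufficiently large $t$, where $\Phi_t$ is entanglement breaking. To our knowledge the capacity at general $t$ was unknown, already for spin one. The theorem of \cite{W26} needs covariance under a torus of dimension $D_n-1$, whereas rotations only provide one of dimension $d-1$, and that paper asks what happens under other kinds of covariance. Additivity for isotropic spin channels was raised by Alicki \cite{A04} for the Landau--Streater channel, and proved by Datta \cite{D04} for that channel with spin $1/2$ and $1$. See \cite{FK19} for its single-use theory at higher spin.

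Here we solve the problem for \eqref{gen}. We prove that, for all $n$, $d$ and $t$,
\begin{equation}\label{result}
\Cap(\Phi_t)=\chi(\Phi_t)=\log D_n-H(w_t),
\end{equation}
where $w_t$ is the explicit probability vector \eqref{wt} and $H$ is the Shannon entropy (Theorem \ref{thm:capacity}). Moreover $\chi(\Phi_t\otimes\Psi)=\chi(\Phi_t)+\chi(\Psi)$ for every finite-dimensional channel $\Psi$. The same additivity holds for the minimum output R\'enyi entropies of orders $1\le p\le2$, and this gives the strong converse. For $n\ge2$ and $t>0$, products of coherent states are the only inputs minimizing the output entropy of $\Phi_t^{\otimes\ell}$.

The proof has two parts. First, $\Phi_t$ is dual to the pure death process that counts lines of descent in population genetics \cite{G80,T84}. As a result it is a mixture of channels that keep $k$ of the particles and rebuild $n$ from them with Werner's universal cloner \cite{We98}. This is a noncommutative version of the transition function expansion of Ethier and Griffiths \cite{EG93}, and we derive it by the duality method of \cite{BEG00,GRSZ25}. Each term of the mixture can be handled with the majorization theorem of Lieb and Solovej \cite{LS16} and the Hadamard structure of cloners, noted for one input particle in \cite{BHTW10}. However, additivity does not pass to mixtures in general. The second part, and the main new tool, is an entropy inequality for sums of block Schur products (Theorem \ref{thm:schur}), which shows that here it does. We thus obtain additivity for \emph{every} mixture of partial traces followed by cloners, with any numbers of input and output particles (Theorem \ref{thm:main}).

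Section \ref{sec:prel} fixes notation and recalls the Lieb--Solovej theorem. Section \ref{sec:dual} contains the duality and Section \ref{sec:schur} the entropy inequality. They are combined in Section \ref{sec:capacity} to prove \eqref{result}. Section \ref{sec:phase} applies the additivity theorem to optical channels without a phase reference.

\section{Preliminaries}\label{sec:prel}

Logarithms are natural. For a nonnegative vector $s$ and a positive semidefinite matrix $X$, not necessarily normalized, let $H(s)=-\sum_is_i\log s_i$ and $S(X)=-\tr X\log X$. We write $s^\downarrow$ for the nonincreasing rearrangement of $s$, $X^\downarrow$ for the nonincreasing vector of eigenvalues of $X$, and $\|X\|_p$ for its Schatten norm. The relation $s\prec s'$ means that the partial sums of $s^\downarrow$ are at most those of $s'^\downarrow$ and the totals agree, zeros being appended when needed. It implies $\|s\|_p\le\|s'\|_p$ for $p\ge1$, and $H(s)\ge H(s')$ with equality only if $s^\downarrow=s'^\downarrow$. We also use that the sum of the $r$ largest eigenvalues is a convex function of a Hermitian matrix, and that $\log x$ and $x^{q}$, $0<q\le1$, are operator monotone. See \cite{B97} for these facts.

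For a channel $\Psi$ between finite-dimensional systems, set
\[
\Smin(\Psi)=\min_\rho S(\Psi(\rho)),\qquad
\nu_p(\Psi)=\max_\rho\|\Psi(\rho)\|_p,\qquad
\widehat S_\Psi(\rho)=\inf\sum_iq_iS(\Psi(\rho_i)),
\]
where $\rho$ ranges over states and the infimum is over finite convex decompositions $\rho=\sum_iq_i\rho_i$ into states. The function $\widehat S_\Psi$ is convex and bounded below by $\Smin(\Psi)$. The Holevo quantity of an ensemble $\{q_i,\rho_i\}$ with average $\bar\rho$ is $S(\Psi(\bar\rho))-\sum_iq_iS(\Psi(\rho_i))$. Its supremum over ensembles is
\[
\chi(\Psi)=\sup_\rho\big[S(\Psi(\rho))-\widehat S_\Psi(\rho)\big].
\]

Let $\cH_0=\C$, let $\cF=\bigoplus_{n\ge0}\cH_n$ be the Fock space, and let $\Pi_n$ be the projection of $\cF$ onto $\cH_n$. The occupation vectors $|y\rangle$, with $y\in\Z_+^d$ and $|y|:=\sum_\alpha y_\alpha=n$, form an orthonormal basis of $\cH_n$. For a unit vector $u\in\C^d$ we write $u^n=u^{\otimes n}$, and call $\kappa_n(u)=|u^n\rangle\langle u^n|$ a \emph{coherent state}. The canonical basis of $\C^d$ is $e_1,\dots,e_d$.

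For $k\le n$, let $T_{n,k}$ be the partial trace from $\cH_n$ to $\cH_k$. For $k\le m$, the \emph{universal cloner} \cite{We98} from $\cH_k$ to $\cH_m$ is
\begin{equation}\label{cloner}
C_{k,m}(\rho)=\frac{D_k}{D_m}\,\mathsf P_m\big(\rho\otimes I^{\otimes(m-k)}\big)\mathsf P_m,
\end{equation}
where $\mathsf P_m$ is the projection of $(\C^d)^{\otimes m}$ onto $\cH_m$. Both are $U(d)$-covariant channels, and both are compositions of the one-step maps
\begin{equation}\label{onestep}
T_{n,n-1}(\rho)=\frac1n\sum_\alpha a_\alpha\rho a_\alpha^*,\qquad
C_{n,n+1}(\rho)=\frac1{n+d}\sum_\alpha a_\alpha^*\rho a_\alpha .
\end{equation}
The second map in \eqref{onestep} sends $|y\rangle\langle y|$ to the mixture of the states $|y+e_\alpha\rangle\langle y+e_\alpha|$ with weights $(y_\alpha+1)/(|y|+d)$, which is one step of a P\'olya urn. Hence $C_{k,m}(\kappa_k(e_1))$ is diagonal in the occupation basis. By \eqref{cloner} its entries are
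\begin{equation}\label{polya}
v_{k,m}(y)=\frac{D_k}{D_m}\binom{y_1}{k}\Big/\binom mk,\qquad |y|=m .
\end{equation}
We shall use the following result, which is Theorem 4.2 in the arXiv version of \cite{LS16}.

\begin{theorem}[Lieb and Solovej]\label{thm:LS}
For $k\le m$ and every state $\rho$ on $\cH_k$, we have $C_{k,m}(\rho)^\downarrow\prec v_{k,m}$.
\end{theorem}

Let now $\cN\subset\Z_+$. For each $n\in\cN$, let $\mu(\cdot,\cdot\,|n)$ be a probability distribution on the pairs $(k,m)$ with $0\le k\le\min(n,m)$. We call
\begin{equation}\label{downup}
\Phi(\rho)=\sum_{n\in\cN}\sum_{k,m}\mu(k,m|n)\,C_{k,m}T_{n,k}(\Pi_n\rho\Pi_n)
\end{equation}
a \emph{down-up channel} on $\bigoplus_{n\in\cN}\cH_n$. It is \emph{finite} if $\cN$ and the supports of the distributions $\mu(\cdot,\cdot\,|n)$ are finite. By covariance, its output on any coherent state $\kappa_n(u)$ has eigenvalues
\begin{equation}\label{wn}
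w^{(n)}(y)=\sum_k\mu(k,|y|\,|\,n)\,v_{k,|y|}(y),\qquad y\in\Z_+^d .
\end{equation}
We set $h_n=H(w^{(n)})$, and denote by $w^{(n,m)}$ the restriction of $w^{(n)}$ to $|y|=m$. For fixed $m$, all the vectors $v_{k,m}$ are nondecreasing functions of $y_1$, so one ordering of the indices sorts them all. Therefore
\begin{equation}\label{aligned}
\big(w^{(n,m)}\big)^\downarrow=\sum_k\mu(k,m|n)\,v_{k,m}^\downarrow .
\end{equation}
Lieb and Solovej use this common ordering in their proof of Theorem \ref{thm:LS}.

Finally, for every $M$ there are a finite set $U$ of unit vectors in $\C^d$ and weights $\omega_u>0$ such that
\begin{equation}\label{frame}
D_m\sum_{u\in U}\omega_u\,\kappa_m(u)=I_{\cH_m},\qquad 0\le m\le M .
\end{equation}
Indeed, the average of $\kappa_M(u)$ over the unit sphere is $I/D_M$ by Schur's lemma. Carath\'eodory's theorem replaces this average by a finite one, and $T_{M,m}$ gives the identity for $m<M$.

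\section{The dual death process}\label{sec:dual}

The aim of this section is to show that $\Phi_t$ is a down-up channel. Put
\[
\lambda_k=\tfrac12k(k+d-1),\qquad G_k=C_{k,n}T_{n,k},\qquad 0\le k\le n .
\]
The maps $G_k$ serve as duality functions, with $G_n=\id$. Formula \eqref{gen} defines $L_k$ on $\cH_k$ for every $k$, and $L_0=0$.

\begin{lemma}\label{lem:gen}
For $1\le k\le n$,
\begin{equation}\label{gendual}
L_k=\lambda_k\big(C_{k-1,k}T_{k,k-1}-\id\big),\qquad G_kL_n=\lambda_k(G_{k-1}-G_k),
\end{equation}
and $G_0L_n=0$.
\end{lemma}

\begin{proof}
On $\cH_k$ we have $\sum_{\alpha,\beta}E_{\alpha\beta}E_{\beta\alpha}=\sum_\alpha a_\alpha^*\big(\sum_\beta a_\beta a_\beta^*\big)a_\alpha=2\lambda_kI$. By \eqref{onestep},
\begin{equation}\label{EE}
\sum_{\alpha,\beta}E_{\alpha\beta}\,\rho\,E_{\beta\alpha}
=\sum_\alpha a_\alpha^*\Big(\sum_\beta a_\beta\rho a_\beta^*\Big)a_\alpha
=2\lambda_k\,C_{k-1,k}T_{k,k-1}(\rho).
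\end{equation}
Expanding the commutators in \eqref{gen} gives the first identity. Differentiating the covariance of $T_{n,k}$, and extending complex linearly, gives $T_{n,k}([E_{\alpha\beta},\rho])=[E_{\alpha\beta},T_{n,k}(\rho)]$. Thus $T_{n,k}L_n=L_kT_{n,k}$ and $G_kL_n=C_{k,n}L_kT_{n,k}$, also for $k=0$. The remaining claims follow from the first identity and $L_0=0$.
\end{proof}

Consider the death process on $\Z_+$ that jumps from $k$ to $k-1$ at rate $\lambda_k$. Its transition probabilities are
\begin{equation}\label{death}
q_{nk}(t)=\Big(\prod_{i=k+1}^n\lambda_i\Big)\sum_{i=k}^n\frac{e^{-\lambda_it}}{\prod_{k\le l\le n,\ l\ne i}(\lambda_l-\lambda_i)},\qquad 0\le k\le n,
\end{equation}
and they are all positive for $t>0$. This is the lines-of-descent process of \cite{G80,T84} with mutation parameter $d$.

\begin{theorem}\label{thm:dual}
For every $t\ge0$,
\begin{equation}\label{mixture}
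\Phi_t=\sum_{k=0}^nq_{nk}(t)\,C_{k,n}T_{n,k}.
\end{equation}
In particular, $\Phi_t$ is a finite down-up channel with $\cN=\{n\}$, and its output on a coherent state has eigenvalues
\begin{equation}\label{wt}
w_t(y)=\frac1{D_n}\sum_{k=0}^nq_{nk}(t)\,D_k\binom{y_1}k\Big/\binom nk,\qquad |y|=n .
\end{equation}
\end{theorem}

\begin{proof}
Let $F(t)$ be the right-hand side of \eqref{mixture}. The forward equation of the death process and Lemma \ref{lem:gen} give
\[
F'(t)=\sum_{k=1}^nq_{nk}(t)\lambda_k(G_{k-1}-G_k)=F(t)L_n .
\]
Since $F(0)=\id$, we get $F(t)=e^{tL_n}$. Then \eqref{wt} follows from \eqref{polya}.
\end{proof}

On diagonal states, $L_n$ moves $y$ to $y+e_\alpha-e_\beta$ at rate $y_\beta(y_\alpha+1)/2$. Thus $w_t$ is the law at time $t$ of a Moran model with uniform mutation, started with all $n$ individuals of type $1$. For spin one, that is $n=d=2$,
\[
w_t=\Big(\frac13+\frac{e^{-t}}2+\frac{e^{-3t}}6,\ \ \frac13-\frac{e^{-3t}}3,\ \ \frac13-\frac{e^{-t}}2+\frac{e^{-3t}}6\Big).
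\]

Theorem \ref{thm:LS}, together with \eqref{aligned} and \eqref{mixture}, already gives $\Phi_t(\rho)^\downarrow\prec w_t$ for every state $\rho$. This argument does not extend to several uses, because the tensor products $v_{k_1,n}\otimes\cdots\otimes v_{k_\ell,n}$ have no common ordering. The next section supplies a replacement.

\section{Entropy of sums of block Schur products}\label{sec:schur}

Let $U$ be a finite set and $B$ a finite-dimensional Hilbert space. Given a matrix $x$ on $\C^U$ and an operator $R$ on $\C^U\otimes B$ with blocks $R(u,u')$, let $x\odot R$ be the operator with blocks $x(u,u')R(u,u')$. If $R\ge0$, we can write $R(u,u')=\Gamma_u\Gamma_{u'}^*$, and then $x\odot R=\Gamma(x\otimes I)\Gamma^*$ with $\Gamma=\bigoplus_u\Gamma_u$. So $x\mapsto x\odot R$ preserves order. In particular, for every orthogonal projection $P$ on $\C^U$,
\begin{equation}\label{domination}
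0\le P\odot R\le I\odot R=\bigoplus_{u\in U}R(u,u).
\end{equation}

\begin{theorem}\label{thm:schur}
For $k$ in a finite set, let $x_k\ge0$ be a matrix on $\C^U$, and let $R_k\ge0$ be an operator on $\C^U\otimes B$ whose diagonal blocks $\tau_{k,u}=R_k(u,u)$ have trace one. Put
\[
X=\sum_kx_k\odot R_k,\qquad s=\sum_kx_k^\downarrow .
\]
Then
\begin{equation}\label{schurS}
S(X)\ge H(s)+\sum_k\sum_{u\in U}x_k(u,u)\,S(\tau_{k,u}),
\end{equation}
and, for $1\le p\le2$,
\begin{equation}\label{schurp}
\|X\|_p\le\|s\|_p\,\max_{k,u}\|\tau_{k,u}\|_p .
\end{equation}
\end{theorem}

\begin{proof}
We cut each $x_k$ into multiples of projections, and build $X$ by adding these layers in order of decreasing rank.

By the spectral theorem,
\[
x_k=\sum_{r=1}^{|U|}\delta_{k,r}P_{k,r},\qquad \delta_{k,r}=x_k^\downarrow(r)-x_k^\downarrow(r+1)\ge0,
\]
where $P_{k,r}$ is a projection of rank $r$ and $x_k^\downarrow(|U|+1)=0$. List all pairs $(k,r)$ so that $r$ is nonincreasing. Divide $[0,s_1)$ into consecutive half-open intervals of lengths $\delta_{k,r}$, in this order. For $z$ in the interval of the pair $(k,r)$, define
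\[
r(z)=r,\qquad P(z)=P_{k,r},\qquad Z(z)=P_{k,r}\odot R_k,\qquad \tau_u(z)=\tau_{k,u}.
\]
Since $\sum_k\sum_{r\ge i}\delta_{k,r}=s_i$, our ordering gives $\{z:r(z)\ge i\}=[0,s_i)$. Hence
\begin{equation}\label{layers}
\int_0^{s_1}r(z)\varphi'(z)\,dz=\sum_i\varphi(s_i)
\end{equation}
for every absolutely continuous $\varphi$ with $\varphi(0)=0$. Now let
\[
X(z)=\int_0^zZ(z')\,dz',\qquad Y_u(z)=\int_0^z\tau_u(z')\,dz',\qquad Y(z)=\bigoplus_uY_u(z).
\]
Then $X(0)=0$, $X(s_1)=X$ and $\tr Y_u(z)=z$. By \eqref{domination}, $0\le X(z)\le Y(z)$. Write $b_u(z)=P(z)(u,u)\ge0$. The $u$-th diagonal block of $Z(z)$ is $b_u(z)\tau_u(z)$, and $\sum_ub_u(z)=r(z)$. So for every operator monotone function $\psi$ on $[0,\infty)$,
\begin{equation}\label{key}
\tr\big[Z(z)\psi(X(z))\big]\le\tr\big[Z(z)\psi(Y(z))\big]
=\sum_ub_u(z)\tr\big[\tau_u(z)\psi(Y_u(z))\big].
\end{equation}

To prove \eqref{schurS}, fix $\varepsilon>0$ and let $\varphi_\varepsilon(x)=(x+\varepsilon)\log(x+\varepsilon)-\varepsilon\log\varepsilon$. Nonnegativity of the relative entropy gives $\tr(\tau\log A)\le-S(\tau)+\log\tr A$ for every state $\tau$ and every $A>0$. Using this and \eqref{key} with $\psi=\varphi_\varepsilon'$, we get, for all but finitely many $z$,
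\begin{align*}
\frac{d}{dz}\tr\varphi_\varepsilon(X(z))
&=\tr\big[Z(z)\big(\log(X(z)+\varepsilon I)+I\big)\big]\\
&\le r(z)\big(\log(z+\varepsilon\dim B)+1\big)-\sum_ub_u(z)S(\tau_u(z)).
\end{align*}
Integrate over $[0,s_1]$ and let $\varepsilon\downarrow0$. The left-hand side tends to $-S(X)$. The first term on the right tends to $-H(s)$, by \eqref{layers} with $\varphi(z)=z\log z$. The last sum integrates to
\[
\sum_{k,r,u}\delta_{k,r}P_{k,r}(u,u)S(\tau_{k,u})=\sum_{k,u}x_k(u,u)S(\tau_{k,u}).
\]
This proves \eqref{schurS}.

For $p=1$, both sides of \eqref{schurp} equal $\sum_k\tr x_k$. For $1<p\le2$, let $\nu=\max_{k,u}\|\tau_{k,u}\|_p$. The triangle inequality gives $\|Y_u(z)\|_p\le\nu z$. By \eqref{key} with $\psi(x)=x^{p-1}$ and H\"older's inequality,
\[
\frac{d}{dz}\tr X(z)^p\le p\sum_ub_u(z)\,\|\tau_u(z)\|_p\,\|Y_u(z)\|_p^{p-1}\le\nu^p\,r(z)\,pz^{p-1}.
\]
Integrating, and using \eqref{layers} with $\varphi(z)=z^p$, gives \eqref{schurp}.
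\end{proof}

With a single summand, Theorem \ref{thm:schur} is essentially the known inequality behind the additivity of Hadamard channels \cite{KMNR07}. The closest earlier result with more than one summand is Theorem 3.1 of Wu \cite{W26}, whose proof also uses the operator monotonicity of the logarithm. It treats one block Schur product plus a block diagonal operator, and compares with the entropy of the corresponding scalar matrix. Theorem \ref{thm:schur} allows any number of noncommuting Schur products, at the price of aligning their spectra. Alignment of spectra in sums of tensor products is studied in \cite{Al24}. For down-up channels the alignment costs nothing, because of \eqref{aligned}.

To apply the theorem, we need all cloners with a given output space to be Schur products over one index set. Fix $U$ and $(\omega_u)$ as in \eqref{frame}. For $m\le M$, that identity says that
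\[
W_m=\sum_{u\in U}\sqrt{D_m\omega_u}\;|\mathbf e_u\rangle\langle u^m|
\]
is an isometry from $\cH_m$ into $\C^U$, where $(\mathbf e_u)$ is the canonical basis of $\C^U$. For a state $\sigma$ on $\cH_k\otimes B$, with $k\le M$, define probabilities $\pi_u$ and states $\tau_u$ on $B$ by
\begin{equation}\label{conditional}
\pi_u\tau_u=D_k\,\omega_u\,\langle u^k|\sigma|u^k\rangle,
\end{equation}
where the partial inner product is taken in $\cH_k$. If $\pi_u=0$, the state $\tau_u$ may be chosen freely.

\begin{lemma}\label{lem:schurform}
Let $k\le m\le M$, and let $x(u,u')=\sqrt{\pi_u\pi_{u'}}\,\langle u,u'\rangle^{m-k}$, with $0^0=1$. Then $x\ge0$, and there is $R\ge0$ with diagonal blocks $\tau_u$ such that
\begin{equation}\label{schurform}
(W_m\otimes I)\,(C_{k,m}\otimes\id)(\sigma)\,(W_m\otimes I)^*=x\odot R .
\end{equation}
Moreover $x^\downarrow\prec v_{k,m}$. If $m=k+1\ge2$ and $x^\downarrow(1)=v_{k,m}^\downarrow(1)$, then the one-particle marginal of $\sigma$ is pure.
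\end{lemma}

\begin{proof}
Since $\mathsf P_mu^m=u^m$, formula \eqref{cloner} shows that the $(u,u')$ block of the left-hand side of \eqref{schurform} is
\begin{equation}\label{blocks}
D_k\sqrt{\omega_u\omega_{u'}}\;\langle u,u'\rangle^{m-k}\,\langle u^k|\sigma|u'^k\rangle .
\end{equation}
On the indices with $\pi_u\pi_{u'}>0$, set
\[
R(u,u')=D_k\sqrt{\frac{\omega_u\omega_{u'}}{\pi_u\pi_{u'}}}\;\langle u^k|\sigma|u'^k\rangle .
\]
If $\pi_u=0$, then \eqref{blocks} vanishes for all $u'$ because $\sigma\ge0$. In that case we put $R(u,u)=\tau_u$ and let the other blocks in row and column $u$ be zero. Then $R\ge0$ and \eqref{schurform} holds.

Let $\sigma'$ be the marginal of $\sigma$ on $\cH_k$. The matrix $x$ is the Gram matrix of the vectors $\sqrt{\pi_u}\,u^{m-k}$. So it is positive semidefinite and has the same nonzero eigenvalues as
\[
K(\sigma')=D_k\sum_u\omega_u\,\langle u^k|\sigma'|u^k\rangle\,\kappa_{m-k}(u),
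\]
which is linear in $\sigma'$. Suppose first that $\sigma'=|\phi\rangle\langle\phi|$. Apply \eqref{blocks} to the state $\sigma'$, with $B=\C$. It shows that $W_mC_{k,m}(\sigma')W_m^*$ is obtained from $x$ by conjugation with the diagonal unitary formed by the phases of the numbers $\langle u^k|\phi\rangle$. Theorem \ref{thm:LS} then gives $K(\sigma')^\downarrow\prec v_{k,m}$. The same follows for mixed $\sigma'$ by convexity of the sums of largest eigenvalues.

Finally, let $m=k+1\ge2$ and let $\gamma=T_{k,1}(\sigma')$. We have $\mathsf P_{k+1}=(k+1)^{-1}(I+\sum_{i\le k}F_i)(\mathsf P_k\otimes I)$, where $F_i$ swaps the factors $i$ and $k+1$. Hence \eqref{frame} gives
\[
K(\sigma')=\frac{D_k}{D_{k+1}}\tr_{1,\dots,k}\big[\mathsf P_{k+1}(\sigma'\otimes I)\big]=\frac{I+k\gamma}{k+d}.
\]
Its largest eigenvalue equals $v_{k,k+1}^\downarrow(1)=(k+1)/(k+d)$ only if $\gamma$ is pure.
\end{proof}

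\section{Derivation of the capacity}\label{sec:capacity}

We first prove a bound for all finite down-up channels, and then specialize it to $\Phi_t$ by means of Theorem \ref{thm:dual}.

\begin{theorem}\label{thm:main}
Let $\Phi$ be a finite down-up channel with input $A$, and let $\Psi$ be any channel between finite-dimensional systems, with input $A'$. Let $\rho$ be a state on $A\otimes A'$, with marginals $\rho_A$ and $\rho_{A'}$, and let $f(n)=\tr(\Pi_n\rho_A)$. Then
\begin{equation}\label{mainS}
S\big((\Phi\otimes\Psi)(\rho)\big)\ge\sum_nf(n)h_n+\widehat S_\Psi(\rho_{A'}),
\end{equation}
and, for $1\le p\le2$,
\begin{equation}\label{mainp}
\big\|(\Phi\otimes\Psi)(\rho)\big\|_p\le\nu_p(\Psi)\sum_nf(n)\,\|w^{(n)}\|_p .
\end{equation}
\end{theorem}

\begin{proof}
Replacing $\rho$ by $\sum_n(\Pi_n\otimes I)\rho(\Pi_n\otimes I)$ changes neither the output, nor $f$, nor $\rho_{A'}$. Since $S$ is concave, while $\widehat S_\Psi$ and $\|\cdot\|_p$ are convex, we may assume that $\rho$ is supported on $\cH_n\otimes A'$ for a single $n$.

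Choose $M$ in \eqref{frame} at least as large as all particle numbers involved. For $k\le n$, let $\pi_{k,u}$ and $\tau_{k,u}$ be given by \eqref{conditional} for the state $\sigma_k=(T_{n,k}\otimes\Psi)(\rho)$. Then $\tau_{k,u}=\Psi(\rho_{k,u})$, where the states $\rho_{k,u}$ on $A'$ are defined by
\[
\pi_{k,u}\,\rho_{k,u}=D_k\,\omega_u\,\langle u^k|(T_{n,k}\otimes\id)(\rho)|u^k\rangle
\]
and are arbitrary when $\pi_{k,u}=0$. By \eqref{frame}, $\sum_u\pi_{k,u}\rho_{k,u}=\rho_{A'}$. Consequently, for each $k$,
\begin{equation}\label{partner}
\sum_u\pi_{k,u}S(\tau_{k,u})\ge\widehat S_\Psi(\rho_{A'}),\qquad \max_u\|\tau_{k,u}\|_p\le\nu_p(\Psi).
\end{equation}

The output $(\Phi\otimes\Psi)(\rho)$ is the direct sum over $m$ of the operators
\[
X_m=\sum_k\mu(k,m|n)\,(C_{k,m}\otimes\id)(\sigma_k).
\]
By Lemma \ref{lem:schurform}, the isometry $W_m\otimes I$ carries $X_m$ to $\sum_k\mu(k,m|n)\,x_{k,m}\odot R_{k,m}$. Here $x_{k,m}(u,u)=\pi_{k,u}$, $R_{k,m}(u,u)=\tau_{k,u}$ and $x_{k,m}^\downarrow\prec v_{k,m}$. Adding partial sums and using \eqref{aligned}, we find
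\begin{equation}\label{sm}
s^{(m)}:=\sum_k\mu(k,m|n)\,x_{k,m}^\downarrow\;\prec\;w^{(n,m)} .
\end{equation}
Theorem \ref{thm:schur} and \eqref{partner} now give
\begin{equation}\label{chain}
\sum_mS(X_m)\ge\sum_mH(s^{(m)})+\sum_{k,m}\mu(k,m|n)\,\widehat S_\Psi(\rho_{A'})\ge h_n+\widehat S_\Psi(\rho_{A'}).
\end{equation}
In the same way, $\sum_m\|X_m\|_p^p\le\nu_p(\Psi)^p\sum_m\|s^{(m)}\|_p^p\le\nu_p(\Psi)^p\|w^{(n)}\|_p^p$.
\end{proof}

Given a distribution $f$ of the input particle number, the output particle number of a down-up channel has distribution $\hat f(m)=\sum_{n,k}f(n)\mu(k,m|n)$. Define
\begin{equation}\label{If}
\mathcal I(f)=H(\hat f)+\sum_m\hat f(m)\log D_m-\sum_nf(n)h_n .
\end{equation}
This is a concave function of $f$, and it involves only classical quantities. The sum of its first two terms is the entropy of $\bigoplus_m\hat f(m)I_{\cH_m}/D_m$, which is the largest entropy of a state whose particle number has distribution $\hat f$.

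The value $\mathcal I(f)$ is the Holevo quantity of the \emph{coherent ensemble}. This ensemble draws $n$ from $f$, then draws $u$ from weights satisfying \eqref{frame} with $M\ge n$, and sends $\kappa_n(u)$. Indeed, the signal $\kappa_n(u)$ has output entropy $h_n$. The average input is $U(d)$-invariant, so by Schur's lemma the average output is $\bigoplus_m\hat f(m)I_{\cH_m}/D_m$.

\begin{corollary}\label{cor:add}
For $\Phi$ and $\Psi$ as in Theorem \ref{thm:main}, and $1\le p\le2$,
\begin{gather*}
\Smin(\Phi\otimes\Psi)=\min_{n\in\cN}h_n+\Smin(\Psi),\qquad
\nu_p(\Phi\otimes\Psi)=\nu_p(\Psi)\max_{n\in\cN}\|w^{(n)}\|_p,\\
\chi(\Phi\otimes\Psi)=\max_f\mathcal I(f)+\chi(\Psi).
\end{gather*}
Hence $\Cap(\Phi)=\chi(\Phi)=\max_f\mathcal I(f)$ and $\Cap(\Phi\otimes\Psi)=\Cap(\Phi)+\Cap(\Psi)$.
\end{corollary}

\begin{proof}
In each of the three displayed identities, one inequality follows by using product inputs with coherent states on the first factor. For the first two identities, the other inequality is immediate from Theorem \ref{thm:main}. For the third, take an ensemble $\{q_i,\rho_i\}$ on $A\otimes A'$ with average $\bar\rho$, and let $f(n)=\tr(\Pi_n\bar\rho_A)$. By subadditivity of the entropy, \eqref{mainS} and convexity of $\widehat S_\Psi$, its Holevo quantity is at most
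\[
S(\Phi(\bar\rho_A))-\sum_nf(n)h_n+S(\Psi(\bar\rho_{A'}))-\widehat S_\Psi(\bar\rho_{A'})\le\mathcal I(f)+\chi(\Psi).
\]
Taking $\Psi$ trivial identifies $\chi(\Phi)$. Iterating gives $\chi(\Phi^{\otimes\ell}\otimes\Psi^{\otimes\ell})=\ell\chi(\Phi)+\chi(\Psi^{\otimes\ell})$, and the last claims follow from \eqref{HSW}.
\end{proof}

We can now state the result for the depolarizing channel. For $p>1$, let $H_p(w)=(1-p)^{-1}\log\sum_yw(y)^p$ be the R\'enyi entropy.

\begin{theorem}\label{thm:capacity}
Let $n\ge1$, $d\ge2$ and $t\ge0$, and let $w_t$ be given by \eqref{death} and \eqref{wt}.
\begin{enumerate}
\item[(i)] We have $\Smin(\Phi_t)=H(w_t)$ and
\[
\Cap(\Phi_t)=\chi(\Phi_t)=\log\binom{n+d-1}{n}-H(w_t).
\]
For every finite-dimensional channel $\Psi$, the quantities $\Smin$, $\chi$, $\Cap$ and $\log\nu_p$, $1\le p\le2$, are additive on $\Phi_t\otimes\Psi$.
\item[(ii)] Every code for $\Phi_t^{\otimes\ell}$ with at least $e^{\ell\varrho}$ equiprobable messages has success probability at most
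\[
\exp\Big\{-\ell\,\frac{p-1}{p}\big(\varrho-\log D_n+H_p(w_t)\big)\Big\},\qquad 1<p\le2 .
\]
In particular, this probability tends to zero exponentially at every rate $\varrho>\Cap(\Phi_t)$.
\item[(iii)] If $n\ge2$ and $t>0$, the states minimizing the output entropy of $\Phi_t^{\otimes\ell}$ are exactly the products $\kappa_n(u_1)\otimes\cdots\otimes\kappa_n(u_\ell)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Corollary \ref{cor:add}, applied to the expansion \eqref{mixture}.

For (ii) we follow the argument of K\"onig and Wehner \cite{KW09}. Let the code have $Q\ge e^{\ell\varrho}$ messages, output states $\sigma_i$ and decoding operators $\Lambda_i$, and let $p'=p/(p-1)$. By (i), $\|\sigma_i\|_p\le\|w_t\|_p^\ell=e^{-\ell H_p(w_t)/p'}$. Also $\sum_i\tr\Lambda_i^{p'}\le\sum_i\tr\Lambda_i\le D_n^\ell$. The inequalities of H\"older and Jensen give
\[
\frac1Q\sum_i\tr(\Lambda_i\sigma_i)\le\|w_t\|_p^\ell\,\frac1Q\sum_i\|\Lambda_i\|_{p'}\le\|w_t\|_p^\ell\Big(\frac{D_n^\ell}{Q}\Big)^{1/p'} .
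\]
This is the stated bound. The last assertion of (ii) holds because $H_p(w_t)\to H(w_t)$ as $p\downarrow1$.

For (iii), products of coherent states are minimizers by (i). Conversely, let $\rho$ be a minimizer, single out one factor $A$, and let $\Psi=\Phi_t^{\otimes(\ell-1)}$ act on the others. The output entropy is $H(w_t)+\Smin(\Psi)$, so \eqref{chain} forces $H(s^{(n)})=H(w_t)$. By \eqref{sm}, $s^{(n)}=w_t^\downarrow$ up to trailing zeros. The first entries then give
\[
\sum_kq_{nk}(t)\,x_{k,n}^\downarrow(1)=\sum_kq_{nk}(t)\,v_{k,n}^\downarrow(1).
\]
Each term on the left is at most the corresponding term on the right, and $q_{n,n-1}(t)>0$. So the terms with $k=n-1$ agree. By Lemma \ref{lem:schurform}, the one-particle marginal of $\rho_A$ is a pure state $|u\rangle\langle u|$, whence $\rho_A=\kappa_n(u)$. This holds for every factor, and a state with pure marginals is their product.
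\end{proof}

A second application concerns the \emph{noisy Landau--Streater channels} of spin $j$,
\[
\Theta_\xi(\rho)=(1-\xi)\rho+\frac{\xi}{j(j+1)}\sum_{i=1}^3J_i\rho J_i,\qquad 0\le\xi\le1 .
\]
Their single-use properties for $j=1$ are studied in \cite{RK23}.

\begin{corollary}\label{cor:LS}
Let $j\in\{\frac12,1,\frac32,\dots\}$ and $0\le\xi\le(j+1)/(2j+1)$. Then $\Theta_\xi$ has the additivity properties in Theorem \ref{thm:capacity}(i), and
\[
\Cap(\Theta_\xi)=\log(2j+1)-H\Big(1-\frac{\xi}{j+1},\ \frac{\xi}{j+1}\Big).
\]
\end{corollary}

\begin{proof}
Take $d=2$ and $n=2j$, so that $\lambda_n=j(2j+1)$. By \eqref{spin} and Lemma \ref{lem:gen},
\[
\Theta_\xi=(1-b)\,\id+b\,C_{n-1,n}T_{n,n-1},\qquad b=\xi\,\frac{2j+1}{j+1}\in[0,1].
\]
The nonzero entries of $v_{n-1,n}$ are $n/(n+1)$ and $1/(n+1)$. So those of $w^{(n)}$ are $1-\xi/(j+1)$ and $\xi/(j+1)$, and Corollary \ref{cor:add} applies.
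\end{proof}

The method has two limits. It does not reach $\xi=1$, where the weight $1-b$ is negative, so the question in \cite{A04} for the Landau--Streater channel itself is not settled here. It also says nothing about orders $p>2$, for which $x^{p-1}$ is not operator monotone.

\section{Optical channels without a phase reference}\label{sec:phase}

When sender and receiver share no phase reference, a block of $d$ optical modes is multiplied by a uniformly random common phase. This is the channel $\Delta(\rho)=\sum_n\Pi_n\rho\Pi_n$ on $\cF$. Fanizza, Rosati, Skotiniotis, Calsamiglia and Giovannetti \cite{Fea21} computed the capacity of $\Delta$ and studied the rates of particular encodings, also in the presence of loss. We now determine the capacity when $\Delta$ is combined with general phase-insensitive noise.

Let $\mathcal L_\eta$, $0\le\eta\le1$, be the pure-loss channel, and let $\mathcal A_g$, $g\ge1$, be the quantum-limited amplifier, each acting identically on all $d$ modes. The compositions $\mathcal A_g\mathcal L_\eta$ give the phase-insensitive Gaussian channels, including thermal loss and additive noise; see \cite{GHG15}. On states commuting with the particle number, let $\Phi_t$ act as $e^{tL_n}$ on each $\cH_n$. Consider
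\begin{equation}\label{optical}
\Phi=\mathbb E\big[\Phi_t\,\mathcal A_g\,\mathcal L_\eta\,\Delta\big],
\end{equation}
where $(t,g,\eta)$ has an arbitrary joint law with $\mathbb Eg<\infty$. These parameters are drawn afresh at each use and are unknown to both parties, so \eqref{optical} includes arbitrary fading.

\begin{lemma}\label{lem:optical}
The channel \eqref{optical} is a down-up channel on $\cF$. Moreover, for some constant $c$,
\begin{equation}\label{moment}
\sum_{k,m}m\,\mu(k,m|n)\le c\,(n+1),\qquad n\ge0 .
\end{equation}
\end{lemma}

The proof, which also gives a finite procedure for computing $\mu(k,m|n)$ at fixed $(t,g,\eta)$, is in the Appendix.

For $\bar n\ge0$, let $\chi_\ell(\bar n)$ be the supremum of the Holevo quantity of $\Phi^{\otimes\ell}$ over countable ensembles whose average state has mean total particle number at most $\ell\bar n$. Under \eqref{moment}, the average outputs of these ensembles have bounded mean particle number, hence bounded entropy. The classical capacity under the mean energy constraint $\bar n$ is then $\lim_\ell\chi_\ell(\bar n)/\ell$, by the coding theorem for constrained channels \cite{H04}.

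\begin{theorem}\label{thm:optical}
Let $\Phi$ be a down-up channel on $\cF$ satisfying \eqref{moment}, for instance \eqref{optical}. Then, for every $\ell\ge1$,
\[
\frac1\ell\,\chi_\ell(\bar n)=\sup\Big\{\mathcal I(f):\ \sum_nnf(n)\le\bar n\Big\},
\]
with $\mathcal I$ as in \eqref{If}. This is the energy-constrained classical capacity of $\Phi$. It is approached by product codewords that place, at each use, a definite number of photons in a single randomly chosen mode $u$.
\end{theorem}

\begin{proof}
Products of coherent ensembles give the lower bound. For the upper bound, we first show that every state $\rho$ on $\cF^{\otimes\ell}$ satisfies
\begin{equation}\label{infinite}
S\big(\Phi^{\otimes\ell}(\rho)\big)\ge\sum_{i=1}^\ell\sum_nf_i(n)h_n,
\end{equation}
where $f_i$ is the distribution of the particle number in the $i$-th input. Since $\Phi=\Phi\Delta$ and $S$ is concave, we may assume that $\rho$ is supported on $\cH_{n_1}\otimes\cdots\otimes\cH_{n_\ell}$.

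For large $M$, condition each $\mu(\cdot,\cdot\,|n_i)$ on $m\le M$. This defines finite down-up channels $\Phi_i^M$ on $\cH_{n_i}$, with coherent output entropies $h_{n_i}^M$. By iterating Corollary \ref{cor:add}, the state $\sigma^M=(\Phi_1^M\otimes\cdots\otimes\Phi_\ell^M)(\rho)$ has entropy at least $\sum_ih_{n_i}^M$. On the other hand, $\Phi^{\otimes\ell}(\rho)$ is a direct sum of blocks $X_{\mathbf m}$, $\mathbf m\in\Z_+^\ell$, and $\sigma^M$ is the normalized sum of those with $\max_im_i\le M$. If $c_M$ denotes the total trace of these blocks, then $c_M\to1$ and
\[
S(\sigma^M)=\log c_M+\frac1{c_M}\sum_{\max_im_i\le M}S(X_{\mathbf m})\longrightarrow S\big(\Phi^{\otimes\ell}(\rho)\big),
\]
because the summands are nonnegative. Likewise $h_{n_i}^M\to h_{n_i}$, and \eqref{infinite} follows.

Now take an admissible ensemble, and let $f_1,\dots,f_\ell$ be the particle number distributions of its average state. Apply subadditivity of the entropy to the average output, and \eqref{infinite} to each signal. The Holevo quantity is then at most $\sum_i\mathcal I(f_i)$. By concavity this is at most $\ell\,\mathcal I(\bar f)$, where $\bar f=\ell^{-1}\sum_if_i$ has mean at most $\bar n$.
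\end{proof}

If there is only loss, the output particle number reveals $k$, and the entropy bound \eqref{infinite} is elementary. With thermal noise or depolarization, several values of $k$ contribute to the same output block, and this is where Theorem \ref{thm:schur} is needed.

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:optical}}

Let $\widehat N$ be the number operator. For $y\in\Z_+^d$, write $a^y=\prod_\alpha a_\alpha^{y_\alpha}$ and $y!=\prod_\alpha y_\alpha!$. The channels $\mathcal L_\eta$ and $\mathcal A_g$ have Kraus operators
\[
\frac{(1-\eta)^{|y|/2}}{\sqrt{y!}}\,\eta^{\widehat N/2}a^y
\qquad\text{and}\qquad
\frac{(1-1/g)^{|y|/2}}{\sqrt{y!}}\,(a^y)^*g^{-(\widehat N+d)/2},
\]
respectively. Sum over $|y|=l$, and use the multinomial theorem and \eqref{onestep}. For a state $\rho$ on $\cH_n$ this gives
\begin{align*}
\mathcal L_\eta(\rho)&=\sum_{l=0}^n\binom nl(1-\eta)^l\eta^{n-l}\,T_{n,n-l}(\rho),\\
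\mathcal A_g(\rho)&=\sum_{l\ge0}\binom{n+d+l-1}{l}\Big(1-\frac1g\Big)^lg^{-n-d}\,C_{n,n+l}(\rho).
\end{align*}
The weights are binomial and negative binomial probabilities. Together with Theorem \ref{thm:dual}, this shows that, on each $\cH_n$, the map $\Phi_t\mathcal A_g\mathcal L_\eta$ is a convex combination of finite words in the one-step maps \eqref{onestep}.

We reorder these words by the normal ordering argument of \cite{C11,LS16}. From $a_\beta a_\alpha^*=\delta_{\alpha\beta}+E_{\alpha\beta}$ and \eqref{EE} we obtain, on $\cH_k$,
\[
T_{k+1,k}C_{k,k+1}=\frac{(2k+d)\,\id+k(k+d-1)\,C_{k-1,k}T_{k,k-1}}{(k+1)(k+d)},
\]
where the second term is absent for $k=0$. The two coefficients are nonnegative and add up to one. Each use of this identity lowers the number of pairs in a word in which a cloning step is applied before a tracing step. Hence every word is a finite convex combination of maps $C_{k,m}T_{n,k}$. Averaging over $(t,g,\eta)$ preserves the form \eqref{downup}.

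Finally, $\Phi_t$ preserves the particle number. So the mean output particle number, given $n$ input particles, is $\mathbb E[g\eta n+d(g-1)]\le(n+d)\,\mathbb Eg$. This proves \eqref{moment}. \qed

\end{document}
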